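\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{Asymptotic bandwidth and treewidth of Hamming graphs\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n,d\ge 2$ be integers and let $K_n^d$ be the Hamming graph, i.e., the Cartesian product of $d$ complete graphs of order $n$. Let $m=\lfloor d/2\rfloor$ and $c_d=\binom{d}{m}m^m(d-m)^{d-m}/d^d$. It is proved that the bandwidth and the treewidth of $K_n^d$ both lie between $c_dn^d-1$ and $\frac{n+1}{n-1}c_dn^d-1$. Thus both are determined asymptotically as $n\to\infty$, uniformly in $d$, and Harper's continuous Hamming graph $[0,1]^d$ has bandwidth exactly $c_d$. In the first open dimension the value is $c_3=4/9$. The result extends to cliques of different orders and to all powers of Hamming graphs, and it yields the asymptotic treewidth of the Johnson graphs $J(n,d)$ for fixed $d$. The lower bound goes beyond the sharp isoperimetric inequality. It is derived from a minimax theorem for paths of product measures.
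\end{abstract}

\section{Introduction}\label{sec1}
The bandwidth $B(G)$ of a graph $G$ measures how far apart some two adjacent vertices have to lie when all vertices are placed on distinct integers. It governs the storage of sparse matrices and the worst-case error of certain codes, cf.\ \cite{CCDG,BR}. Its computation is NP-hard \cite{Pap}, and formulas exist only for special families, such as hypercubes \cite{Har66} and grids \cite{Chv}. The natural generalization of the hypercube, the Hamming graph $K_n^d$, has long remained open. Engel and Hanisch \cite{EH} single it out as an unsolved example. They determine the asymptotic bandwidth of other graphs by passing to the unit square, and they point to Harper's problem on the unit cube as a harder relative. In this paper we solve the problem on the unit cube in every dimension.

The following is known. For $d=2$, both the bandwidth \cite{HS} and the treewidth \cite{Luc} are equal to $\binom{n+1}{2}-1$, see also \cite{HW18}. For $d\ge3$, bounds were given by Berger-Wolf and Reingold \cite{BR} and by Harper \cite{Har99,Har03}. For even $n$, Harper's bounds yield $B(K_n^d)\sim\sqrt{2/(\pi d)}\,n^d$ as $d\to\infty$, but for fixed $d$ they differ in the leading coefficient. Balogh, Bezrukov, Harper and Seress \cite{BBHS} placed this coefficient for $d=3$ between about $0.4439$ and $0.4497$, and they conjectured that the lower bound can be raised to $4/9$. Bounds for small cases were computed in \cite{DS}, and the order of magnitude of the treewidth of Hamming graphs and their powers was studied in \cite{CK,WCLL}. To our knowledge, the leading coefficient was not known for any $d\ge 3$, for either parameter.

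We treat a larger class at once. For $1\le r<d$, let $H_r(n_1,\dots,n_d)$ be the graph whose vertices are the integer tuples $(x_1,\dots,x_d)$ with $1\le x_i\le n_i$, two distinct tuples being adjacent if they differ in at most $r$ coordinates. If all $n_i$ are equal to $n$ we write $H_{n,d,r}$, so that $K_n^d=H_{n,d,1}$. Let
\begin{equation}\label{defc}
m=\left\lfloor\frac{d-r+1}{2}\right\rfloor\quad\text{and}\quad
c_{d,r}=\max_{0\le p\le 1}\ \sum_{i=m}^{m+r-1}\binom{d}{i}p^i(1-p)^{d-i}.
\end{equation}
Section \ref{sec2} contains notation and the coding problem behind these graphs. The tools are prepared in Sections \ref{sec3} and \ref{sec4}. In Sections \ref{sec5} and \ref{sec6} we prove the main result, where $\tw$ denotes the treewidth:

\begin{theorem}\label{thm1}
Let $1\le r<d$.
\begin{enumerate}[label=\alph*)]
\item If $n_1,\dots,n_d$ are positive integers and $H=H_r(n_1,\dots,n_d)$ then
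\[
c_{d,r}\prod_{i=1}^d n_i\le \tw(H)+1\le B(H)+1\le c_{d,r}\prod_{i=1}^d(n_i+1).
\]
\item If $n\ge2$ then
\[
c_{d,r}\,n^d\le \tw(H_{n,d,r})+1\le B(H_{n,d,r})+1\le \frac{n+1}{n-1}\,c_{d,r}\,n^d.
\]
\end{enumerate}
\end{theorem}

The maximum in \eqref{defc} is attained at the number $p_m$ given in \eqref{pj} below. It is equal to $1/2$ if $d-r$ is odd and to $m/d$ if $r=1$. In particular, $B(K_n^d)\sim\tw(K_n^d)\sim c_dn^d$ as $n\to\infty$, where
\[
c_d=c_{d,1}=\binom{d}{\lfloor d/2\rfloor}\frac{\lfloor d/2\rfloor^{\lfloor d/2\rfloor}\lceil d/2\rceil^{\lceil d/2\rceil}}{d^d},\qquad
(c_2,c_3,c_4,c_5,c_6)=\left(\tfrac12,\tfrac49,\tfrac38,\tfrac{216}{625},\tfrac5{16}\right).
\]

Two consequences are derived in Section \ref{sec7}. The \emph{$r$-bandwidth} of a measure preserving map $\eta:[0,1]^d\to[0,1]$ is the supremum of $|\eta(x)-\eta(y)|$ over all $x,y$ that differ in at most $r$ coordinates. Further, let $J_{n,d,r}$ be the graph on the $d$-element subsets of an $n$-element set in which distinct sets $X,Y$ are adjacent if $|X\setminus Y|\le r$. For $r=1$ this is the Johnson graph $J(n,d)$.

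\begin{theorem}\label{thm2}
Let $1\le r<d$ be fixed.
\begin{enumerate}[label=\alph*)]
\item The smallest $r$-bandwidth of a measure preserving map $[0,1]^d\to[0,1]$ is $c_{d,r}$.
\item We have $\tw(J_{n,d,r})=c_{d,r}\binom nd+O(n^{d-1})$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The treewidth of $J(n,2)$ was found by Harvey and Wood \cite{HW15}. For general $d$, Fabila-Monroy, G\'omez-Galicia, Hern\'andez-Cruz and Trujillo-Negrete \cite{FGHT} proved an upper bound that is asymptotic to $(1-1/d)^{d-1}\binom nd$ and conjectured it to be tight. By part b), this conjecture is asymptotically true for $d=3$. It is false for every $d\ge4$, since $c_4<27/64$ and $c_d\le c_5<1/e$ for $d\ge5$.

The upper bounds in Theorem \ref{thm1} come from a simple ordering, which rounds $d-1$ coordinates to biased bits and uses the last coordinate as a fractional part. A sum of fair bits and one uniform variable also appears as an extremal distribution in an entropy problem studied by Ordentlich \cite{Ord}.

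Most of the work concerns the lower bound. For the bandwidth of $K_n^d$ with $d$ even, it already follows from Harper's isoperimetric theorem \cite{Har99}. In general, isoperimetry is not enough. For example, the set of points of $[0,1]^3$ with three coordinates below $t$ has a vertex boundary of measure $3t^2(1-t)$, and the set of points with at least two such coordinates has one of measure $3t(1-t)^2$. Both reach the maximum $4/9$, but at the different volumes $8/27$ and $7/27$. Hence for every volume there is a set whose boundary is smaller than $4/9$, and one has to show that such sets cannot be joined up. We do this by comparing two parallel sections of a separator, which leads to a statement of mountain pass type (Theorem \ref{thm4}). The comparison is reduced to binomial distributions by Theorem \ref{thm3}, which extends Harper's theorem. Related reductions to binomial distributions are due to Hoeffding \cite{Hoe} and Bentkus \cite{Ben}. Our proofs do not use these results.

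\section{Notation and motivation}\label{sec2}
We write $[n]=\{1,\dots,n\}$. If integer variables are concerned, $[i,j]$ means $\{i,\dots,j\}$. A \emph{proper numbering} of a graph $G=(V,E)$ is a bijection from $V$ to $[|V|]$. Its bandwidth is the largest difference of the labels of two adjacent vertices, and $B(G)$ is the minimum of this quantity over all proper numberings.

A \emph{tree decomposition} of $G$ is a family of \emph{bags} $S_t\subseteq V$, indexed by the nodes of a finite tree, such that each edge lies in some bag and, for each vertex $x$, the nodes $t$ with $x\in S_t$ form a nonempty subtree. The number $\tw(G)+1$ is the least possible size of a largest bag. The sets of $B(G)+1$ consecutive vertices of an optimal numbering form a tree decomposition along a path. Hence
\begin{equation}\label{twB}
\tw(G)\le B(G),
\end{equation}
and the pathwidth lies between these two numbers. A set $S\subseteq V$ \emph{separates} $x$ and $y$ if these vertices lie in different components of $G-S$.

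A \emph{product space of dimension $D$} is a product $X=X_1\times\dots\times X_D$ of finite sets together with a product probability measure $\mu=\mu_1\otimes\dots\otimes\mu_D$. Points of measure zero are allowed, and for $D=0$ the space is a single point. A function $f$ on $X$ is \emph{$h$-Lipschitz} if $|f(x)-f(y)|\le h$ whenever $x$ and $y$ differ in one coordinate. By fixing the $i$-th coordinate we obtain the \emph{sections} of $f$ in direction $i$. We write $f\wedge g$ and $f\vee g$ for the pointwise minimum and maximum. They are $h$-Lipschitz if $f$ and $g$ are.

From now on, $d$ and $r$ are fixed, $m$ is as in \eqref{defc} and $c=c_{d,r}$. We always put $q=1-p$, and
\[
b_D(i)=\binom Di p^iq^{D-i}
\]
denotes the probabilities of the binomial distribution $\Bin(D,p)$, with $b_D(i)=0$ for $i\notin[0,D]$.

The graphs $H_r(n_1,\dots,n_d)$ describe the index assignment problem of \cite{BR}. An integer from $[n_1\cdots n_d]$ is encoded without redundancy as a word $(x_1,\dots,x_d)$, and the letters are sent over $d$ different channels. If up to $r$ channels fail, the receiver can no longer distinguish certain words. Two words can be confused iff they are adjacent in $H_r(n_1,\dots,n_d)$. Thus the bandwidth of this graph is the least possible worst-case uncertainty about the integer. By Theorem \ref{thm1}, it is asymptotically the fraction $c_{d,r}$ of the whole range as soon as all alphabets are large.

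\section{Some basic properties of the binomial distribution}\label{sec3}
For $j\in[0,d-r]$ let
\[
w_j(p)=\sum_{i=j}^{j+r-1}b_{d-1}(i)\quad\text{and let}\quad M(p)=\max_j w_j(p).
\]
So $M(p)$ is the largest probability of $r$ consecutive values under $\Bin(d-1,p)$. For $j\in[d-r]$ we define $\theta_j$ and $p_j$ by
\begin{equation}\label{pj}
\theta_j=\log\frac{p_j}{1-p_j}=\frac1r\sum_{i=j}^{j+r-1}\log\frac{i}{d-i},
\end{equation}
and we put $p_0=0$ and $p_{d-r+1}=1$. The numbers $p_j$ are increasing. For $0<p<1$, the difference $w_j-w_{j-1}=b_{d-1}(j+r-1)-b_{d-1}(j-1)$ has the sign of $p-p_j$. Consequently,
\begin{equation}\label{pieces}
M(p)=w_j(p)\quad\text{for } p_j\le p\le p_{j+1}.
\end{equation}
Moreover,
\begin{equation}\label{deriv}
w_j'(p)=(d-1)\bigl(b_{d-2}(j-1)-b_{d-2}(j+r-1)\bigr).
\end{equation}

\begin{lem}\label{lem1}
We have $\min_{0\le p\le1}M(p)=M(p_m)=c$.
\end{lem}
\begin{proof}
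For $j\in[d-r]$ let $\gamma_j=M(p_j)$. By \eqref{deriv}, $w_0$ is decreasing, $w_{d-r}$ is increasing, and every other $w_j$ first increases and then decreases. Thus \eqref{pieces} gives $\min M=\min_j\gamma_j$. The function
\[
\sum_{i=j}^{j+r-1}b_d(i)=pw_{j-1}(p)+qw_j(p)
\]
has the derivative $d(w_{j-1}-w_j)$. Hence its maximum is attained at $p_j$ and is equal to $\gamma_j$. This shows that $\gamma_m=c$ and, by interchanging $p$ and $q$, that $\gamma_j=\gamma_{d-r+1-j}$. It remains to prove $\gamma_j\ge\gamma_{j+1}$ for $1\le j<m$.

Let $k=d-r-j$ and note that $k>j$. We use the variable $\theta=\log(p/q)$. From \eqref{deriv} and $dp/d\theta=pq$ we obtain, with a constant $C>0$,
\[
\frac{dw_j}{d\theta}=-C\,v(\theta)\sinh\frac{r(\theta-\theta^*)}2,\quad\text{where } v(\theta)=p^{j+r/2}q^{k+r/2},\quad \theta^*=\frac1r\sum_{i=0}^{r-1}\log\frac{j+i}{k+i}.
\]
Let $u_0=\frac1r\log\frac{k+r}k$. By \eqref{pj}, $\theta^*-\theta_j=u_0$ and $\theta_{j+1}-\theta^*=\frac1r\log\frac{j+r}j\ge u_0$. Therefore
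\[
\gamma_j-\gamma_{j+1}=w_j(p_j)-w_j(p_{j+1})\ge C\int_0^{u_0}\bigl(v(\theta^*+u)-v(\theta^*-u)\bigr)\sinh\frac{ru}2\,du.
\]
We show that the integrand is nonnegative. We have $(\log v)'=\frac12\bigl(j-k-d\tanh\frac\theta2\bigr)$ and thus, with $x=-\theta^*$,
\begin{equation}\label{logv}
\frac{\partial}{\partial u}\log\frac{v(\theta^*+u)}{v(\theta^*-u)}=j-k+d\cdot\frac{\sinh x}{\cosh x+\cosh u}.
\end{equation}
Let $j'=j+\frac{r-1}2$ and $k'=k+\frac{r-1}2$, so that $j'+k'=d-1$. The function $t\mapsto\log\frac{k+t}{j+t}$ is convex, whence $x\ge\log(k'/j')$. Since the fraction in \eqref{logv} increases with $x$,
\begin{equation}\label{frac}
\frac{\sinh x}{\cosh x+\cosh u}\ge\frac{(k-j)(d-1)}{(d-1)^2+2j'k'(\cosh u-1)}.
\end{equation}
The Cauchy--Schwarz inequality, applied to $u_0=\frac1r\int_k^{k+r}\frac{dt}t$, gives $u_0^2\le\frac1{k(k+r)}\le\frac1{k'}\le1$. For $0\le u\le u_0$ it follows that $\cosh u-1\le u^2\le 1/k'$ and hence $2j'k'(\cosh u-1)\le 2j'\le d-1$. So the RHS of \eqref{frac} is at least $(k-j)/d$, and \eqref{logv} is nonnegative, as required.
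\end{proof}

Adding an independent summand cannot increase the largest probability of $r$ consecutive values. Thus Lemma \ref{lem1} shows that $c_{d,r}$ is nonincreasing in $d$, and it yields:

\begin{corollary}\label{cor1}
If $D\le d-1$ then some $r$ consecutive values have probability at least $c$ under $\Bin(D,p)$.
\end{corollary}

\begin{lem}\label{lem2}
The function $pM(p)$ is nondecreasing and the function $(1-p)M(p)$ is nonincreasing.
\end{lem}
\begin{proof}
Let $p_j<p<p_{j+1}$ and write $b=b_{d-1}$. Then $b(j)\ge b(j+r)$, and by unimodality $b(i)\ge b(j+r)$ for all $i\in[j,j+r-1]$. From \eqref{deriv} we get
\[
pw_j'(p)=jb(j)-(j+r)b(j+r)\ge-rb(j+r)\ge-w_j(p).
\]
With \eqref{pieces} this gives the first assertion. The second follows from $M(p)=M(1-p)$.
\end{proof}

The next lemma turns a comparison of two probabilities into a comparison of two tails.

\begin{lem}\label{lem3}
Let $Y$ have the distribution $\Bin(D,p)$ with $0<p<1$, let $j\in[0,D]$ and let $l>j$ be an integer. If $b_D(j)\ge b_D(l)$ then $P(Y\le j)>P(Y>l)$.
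\end{lem}
\begin{proof}
We may assume $l<D$. Write $b=b_D$ and, for $i\in[D]$,
\[
\rho_i=\frac{b(i)}{b(i-1)}=\frac pq\cdot\frac{D+1-i}{i}.
\]
For any integer $\sigma$ with $i,\sigma-i\in[D]$ we have
\begin{equation}\label{pair}
\rho_i\rho_{\sigma-i}=\frac{p^2}{q^2}\left(1+\frac{(D+1)(D+1-\sigma)}{i(\sigma-i)}\right).
\end{equation}
As a function of $|i-\sigma/2|$, this is nondecreasing if $\sigma\le D+1$ and nonincreasing if $\sigma\ge D+1$. Let $s=j+l+1$. The hypothesis means that
\begin{equation}\label{hyp}
\prod_{i=j+1}^l\rho_i\rho_{s-i}=\left(\frac{b(l)}{b(j)}\right)^2\le1.
\end{equation}

{\bf Case 1.} $s\ge D+1$.

Some factor $\rho_i\rho_{s-i}$ in \eqref{hyp} is at most $1$, and hence $\rho_i\rho_{s-i}\le1$ for all $i\in[l+1,D]$. For $t\in[0,D-l]$ we have $t\le j$ and
\[
\frac{b(l+t)}{b(j-t)}=\frac{b(l)}{b(j)}\prod_{i=l+1}^{l+t}\rho_i\rho_{s-i}\le1.
\]
Summation gives $P(Y\le j)\ge P(Y\ge l)>P(Y>l)$.

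{\bf Case 2.} $s\le D$.

By \eqref{pair} and $i(s-i)\le s^2/4$, each factor in \eqref{hyp} is at least $\bigl(\frac{p(2D+2-s)}{qs}\bigr)^2$. Thus $p(2D+2-s)\le qs$, which implies
\begin{equation}\label{mean}
s\ge 2Dp.
\end{equation}
For $t\ge0$ let $\Delta_t=b(j-t)-b(l+1+t)$. For $t\in[0,j]$ we have
\[
\left(\frac{b(l+1+t)}{b(j-t)}\right)^2=\prod_{i=j+1-t}^{l+1+t}\rho_i\rho_{s+1-i}.
\]
By \eqref{pair} with $\sigma=s+1$, the outermost factors are the largest. So, once this product exceeds $1$, it exceeds $1$ for all larger $t\le j$. For $t>j$ clearly $\Delta_t\le0$. Consequently, there is some $t_0\ge0$ such that $\Delta_t\ge0$ for $t<t_0$ and $\Delta_t\le0$ for $t\ge t_0$.

Let $y_t=l+1+t-Dp$. These numbers are increasing. By \eqref{mean}, they are positive and satisfy $y_t\ge Dp-(j-t)$. We use de Moivre's identity
\[
\sum_{i\le a}(Dp-i)b(i)=\sum_{i>a}(i-Dp)b(i)=(D-a)p\,b(a),
\]
which follows by induction on $a$. It yields
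\[
y_{t_0}\sum_{t\ge0}\Delta_t\ge\sum_{t\ge0}y_t\Delta_t\ge(D-j)p\,b(j)-(D-l)p\,b(l)>0.
\]
Hence $P(Y\le j)-P(Y>l)=\sum_{t\ge0}\Delta_t>0$.
\end{proof}

\section{Distributions of Lipschitz functions}\label{sec4}
Let $L$ and $h$ be positive integers. We regard the distribution of a function with values in $\{0,\dots,L\}$ as a vector in $\R^{L+1}$. Let $\cL_D$ be the set of distributions of all $h$-Lipschitz functions $f:X\to\{0,\dots,L\}$, where $X$ runs through all product spaces of dimension $D$. Clearly, $\cL_{D-1}\subseteq\cL_D$.

If only the factor $\mu_i$ is varied, the distribution of $f$ runs through the convex hull of the distributions of its sections in direction $i$. By Carath\'eodory's theorem, applied to one coordinate after the other, every element of $\cL_D$ can be realized on $X=[L+1]^D$. On this set there are finitely many functions, and the product measures form a compact set. Hence $\cL_D$ is compact.

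We call $\nu\in\cL_D$ \emph{flat} if there are linearly independent vectors $u,v$ such that $\nu+su+tv\in\cL_D$ whenever $|s|$ and $|t|$ are sufficiently small. We call $\nu$ \emph{of binomial type} if it is the distribution of $\varphi(Y)$, where $Y$ has the distribution $\Bin(D',p)$ with $0\le D'\le D$ and $0<p<1$, and where $\varphi:\{0,\dots,D'\}\to\{0,\dots,L\}$ satisfies $0\le\varphi(i)-\varphi(i-1)\le h$ for all $i\in[D']$.

\begin{theorem}\label{thm3}
Every element of $\cL_D$ is flat or of binomial type.
\end{theorem}

For $L=2$ and $h=1$, the set $\cL_D$ is planar and the theorem says that its boundary comes from Hamming balls. This is essentially the isoperimetric theorem of \cite{Har99}. We will need larger values of $L$ and $h$. Step 1 of the proof is the usual compression.

\begin{proof}
We proceed by induction on $D$, the case $D=0$ being trivial. Let $\nu\in\cL_D$ be the distribution of $f$ and suppose that $\nu$ is not flat. If $\nu\in\cL_{D-1}$ then $\nu$ is not flat in $\cL_{D-1}$ either, and we are done. So let $\nu\notin\cL_{D-1}$.

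{\bf Step 1.} \emph{We may assume that the $X_i$ are totally ordered and that $f$ is nondecreasing in each coordinate.}

Replace each element of $X_i$ by a half-open interval whose length is its measure. Then $f$ becomes a step function on the unit cube. On each line in direction $1$, replace the restriction $g$ of $f$ by its nondecreasing rearrangement $g^*$. The result is again a step function with distribution $\nu$. For every constant $a$, the inequality $g_1\le g_2+a$ implies $g_1^*\le g_2^*+a$. Thus the operation preserves the Lipschitz condition, as well as monotonicity in any other direction. We apply it in all directions in turn and then return to a finite product space.

{\bf Step 2.} \emph{We may assume in addition that $X=\{0,1\}^D$.}

Delete the elements of $X_1$ of measure zero. Then $\nu$ lies in the relative interior of the convex hull of the distributions of the sections in direction $1$. This hull is contained in $\cL_D$. Since $\nu$ is not flat, the hull has dimension at most $1$. Hence $\nu$ is a convex combination of two of these distributions. We keep only the corresponding two elements of $X_1$ and adjust $\mu_1$. The other coordinates are treated in the same way, one after the other.

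Let $\pi_i=\mu_i(\{1\})$. We have $0<\pi_i<1$ because $\nu\notin\cL_{D-1}$. It is now sufficient to prove that all $\pi_i$ are equal and that $f$ is invariant under the interchange of any two coordinates. For $D=1$ there is nothing to show. Otherwise we consider, without loss of generality, the first two coordinates.

{\bf Step 3.} \emph{A family of deformations.}

For $i,j\in\{0,1\}$ let $f_{ij}=f(i,j,\cdot)$ and let $\nu_{ij}$ be its distribution. Let
\[
\cG=\{f_{01},\ f_{10},\ f_{01}\wedge f_{10},\ f_{01}\vee f_{10}\}
\]
and let $W$ be the convex hull of the corresponding distributions $\nu_{01},\nu_{10},\nu_\wedge,\nu_\vee$. Every $g\in\cG$ is $h$-Lipschitz and satisfies
\begin{equation}\label{sandwich}
f_{00}\le g\le f_{00}+h\quad\text{and}\quad f_{11}-h\le g\le f_{11}.
\end{equation}
Replace $X_1$ by $\{0,1\}\times\cG$ and define a new function as follows: if the first two coordinates are $(i,g)$ and $j$, it is equal to $f_{00}$ for $i=j=0$, to $f_{11}$ for $i=j=1$ and to $g$ for $i\ne j$. By \eqref{sandwich}, this function is $h$-Lipschitz. We choose $i$, $j$ and $g$ independently, with $P(i=1)=s$ and $P(j=1)=t$. This shows that
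\begin{equation}\label{family}
\alpha\nu_{00}+\beta\nu_{11}+(1-\alpha-\beta)\omega\in\cL_D\quad\text{for all }\omega\in W,
\end{equation}
where $\alpha=(1-s)(1-t)$ and $\beta=st$. If $st=\beta$ is fixed and $s$ runs from $\sqrt\beta$ to $1$, then $\alpha$ runs continuously from $(1-\sqrt\beta)^2$ to $0$. Hence \eqref{family} holds for all $(\alpha,\beta)$ in
\[
R=\{(\alpha,\beta):\ \alpha,\beta\ge0,\ \sqrt\alpha+\sqrt\beta\le1\}.
\]

The distribution $\nu$ itself has the form \eqref{family} with $\alpha_0=(1-\pi_1)(1-\pi_2)$, $\beta_0=\pi_1\pi_2$ and a convex combination $\omega_0$ of $\nu_{01}$ and $\nu_{10}$ with positive coefficients. Let $v_0=\nu_{00}-\omega_0$ and $v_1=\nu_{11}-\omega_0$, so that
\[
\nu=\omega_0+\alpha_0v_0+\beta_0v_1.
\]
The vectors $v_0$ and $v_1$ are linearly independent. Indeed, otherwise $\nu_{00},\omega_0,\nu_{11}$ are collinear, and $\nu$ lies on the segment between $\omega_0$ and $\nu_{ii}$ for some $i\in\{0,1\}$. By \eqref{sandwich}, the functions $f_{ii},f_{01},f_{10}$ differ pairwise by at most $h$. Thus they are the sections of an $h$-Lipschitz function in dimension $D-1$, and we get the contradiction $\nu\in\cL_{D-1}$.

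{\bf Step 4.} \emph{We have $\pi_1=\pi_2$.}

Otherwise $\sqrt{\alpha_0}+\sqrt{\beta_0}<1$ by the Cauchy--Schwarz inequality. Then $(\alpha_0,\beta_0)$ is an interior point of $R$, and \eqref{family} with $\omega=\omega_0$ shows that $\nu$ is flat. So we may write $\pi_1=\pi_2=p$ and $(\alpha_0,\beta_0)=(q^2,p^2)$.

{\bf Step 5.} \emph{We have $f_{01}=f_{10}$.}

Assume the contrary. Since all points have positive measure, $f_{01}\vee f_{10}$ has a larger mean than $f_{01}\wedge f_{10}$. Hence $z=\nu_\vee-\nu_\wedge\ne0$. In view of $\nu_\wedge+\nu_\vee=\nu_{01}+\nu_{10}$, the point $\omega_0$ is a convex combination of all four distributions with positive coefficients. Therefore $\omega_0+tz\in W$ for small $|t|$. Since $1-\alpha_0-\beta_0>0$, it follows from \eqref{family} that
\begin{equation}\label{three}
\omega_0+\alpha v_0+\beta v_1+tz\in\cL_D
\end{equation}
for all $(\alpha,\beta,t)\in R\times\R$ in a neighborhood of $(\alpha_0,\beta_0,0)$. For small $s\ne0$,
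\[
\sqrt{q^2+sq}+\sqrt{p^2-sp}<\left(q+\frac s2\right)+\left(p-\frac s2\right)=1,
\]
so $(q^2+sq,\,p^2-sp)$ is an interior point of $R$. With $u=qv_0-pv_1\ne0$ we obtain $\nu+su+tz\in\cL_D$ for all small $|s|$ and $|t|$.

If $u$ and $z$ are linearly independent, then $\nu$ is flat. If they are dependent, we fix small $s\ne0$ and $t$ with $su+tz=0$. Then $\nu$ has the form \eqref{three} with an interior point $(\alpha,\beta)$ of $R$. Varying $\alpha$ and $\beta$, we see again that $\nu$ is flat. This contradiction completes the proof.
\end{proof}

\begin{corollary}\label{cor2}
Let $\kappa$ and $\lambda$ be linear forms on $\R^{L+1}$, let $F\subseteq\R^{L+1}$ be closed and let $a\in\R$. If $\cK=\{\nu\in\cL_D\cap F:\lambda(\nu)=a\}$ is not empty, then the minimum of $\kappa$ on $\cK$ is attained at a point that is of binomial type or lies on the boundary of $F$.
\end{corollary}
\begin{proof}
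The set $\cK$ is compact. Among the minimizers choose $\nu$ with largest Euclidean norm. Assume that $\nu$ is flat and lies in the interior of $F$. Then there is a vector $u\ne0$ with $\lambda(u)=0$ and $\nu\pm u\in\cK$. Both points are minimizers, and one of them has a larger norm than $\nu$, a contradiction. Now Theorem \ref{thm3} gives the assertion.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm1}}\label{sec5}
For a random variable $f$ with values in $\{0,\dots,r+1\}$ we define the \emph{cost} and the \emph{balance} by
\[
\kappa(f)=P(1\le f\le r)\quad\text{and}\quad\tau(f)=P(f=r+1)-P(f=0).
\]
Both are linear forms in the distribution of $f$. We call $f$ \emph{cheap} if $\kappa(f)<c$. One should think of $\{f=0\}$ and $\{f=r+1\}$ as the two sides of a separator of measure $\kappa(f)$.

\begin{lem}\label{lem4}
Let $Y$ have the distribution $\Bin(D,p)$, where $r\le D\le d-1$ and $0<p<1$. Then there is some $j\in[0,D-r+1]$ with the following property. If $\varphi:\{0,\dots,D\}\to\{0,\dots,r+1\}$ has all its increments in $\{0,1\}$ and $\varphi(Y)$ is cheap, then one of the following holds:
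\begin{enumerate}[label=(\roman*)]
\item $\varphi(j)=0$ and $\tau(\varphi(Y))<0$,
\item $\varphi(j+r-1)=r+1$ and $\tau(\varphi(Y))>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $[j,j+r-1]\subseteq[0,D]$ with largest probability. Then
\[
b_D(j)\ge b_D(j+r)\quad\text{and}\quad b_D(j+r-1)\ge b_D(j-1).
\]
By Corollary \ref{cor1}, this interval has probability at least $c$. So $\varphi$ takes one of the values $0$ and $r+1$ on it, and by monotonicity $\varphi(j)=0$ or $\varphi(j+r-1)=r+1$.

In the first case, $\varphi(i)=0$ for $i\le j$ and $\varphi(i)\le r$ for $i\le j+r$. Hence, by Lemma \ref{lem3},
\[
\tau(\varphi(Y))\le P(Y>j+r)-P(Y\le j)<0.
\]
In the second case we have analogously $\tau(\varphi(Y))\ge P(Y\ge j+r-1)-P(Y<j-1)$, which is positive by Lemma \ref{lem3} applied to $D-Y$.
\end{proof}

The following lemma is the comparison of two parallel sections announced in the introduction.

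\begin{lem}\label{lem5}
Let $f,g:X\to\{0,\dots,r+1\}$ be cheap $1$-Lipschitz functions on a product space of dimension $d-1$.
\begin{enumerate}[label=\alph*)]
\item We have $\tau(f)\ne0$.
\item If $|f-g|\le1$ everywhere, then $\tau(f)$ and $\tau(g)$ have the same sign.
\end{enumerate}
\end{lem}
\begin{proof}
a) Assume that $\tau(f)=0$. We apply Corollary \ref{cor2} with $D=d-1$, $L=r+1$, $h=1$, $F=\R^{L+1}$, $\lambda=\tau$ and $a=0$. It provides a cheap variable $\varphi(Y)$ of binomial type with balance $0$, where $Y$ has the distribution $\Bin(D',p)$ and $D'\le d-1$. Since $c\le1$, the function $\varphi$ takes both values $0$ and $r+1$. Thus $D'>r$, and we have a contradiction to Lemma \ref{lem4}.

b) {\bf Case 1.} $f\le g\le f+1$.

Then $\tau(f)\le\tau(g)$. Assume that $\tau(f)<0<\tau(g)$. We encode the pair $f,g$ by the single $2$-Lipschitz function $f+g$ and work with $L=2r+2$ and $h=2$. For any $2$-Lipschitz function $\psi$ with values in $\{0,\dots,2r+2\}$ let
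\[
\psi_-=\lfloor\psi/2\rfloor\quad\text{and}\quad\psi_+=\lceil\psi/2\rceil.
\]
These functions are $1$-Lipschitz with values in $\{0,\dots,r+1\}$, and for $\psi=f+g$ they are equal to $f$ and $g$. The numbers $\kappa_\pm=\kappa(\psi_\pm)$ and $\tau_\pm=\tau(\psi_\pm)$ are linear forms in the distribution of $\psi$. We minimize $\kappa_-$ over all elements of $\cL_{d-1}$ with
\[
\tau_-\le0\le\tau_+\quad\text{and}\quad\kappa_+-\kappa_-=\kappa(g)-\kappa(f).
\]
The distribution of $f+g$ is admissible. Hence every minimizer satisfies $\kappa_-\le\kappa(f)<c$ and $\kappa_+\le\kappa(g)<c$. By a), it also satisfies $\tau_-<0<\tau_+$, so it does not lie on the boundary of $F=\{\tau_-\le0\le\tau_+\}$. By Corollary \ref{cor2}, some minimizer is of binomial type. Let it be the distribution of $\varphi(Y)$, where $Y$ has the distribution $\Bin(D',p)$ and $D'\le d-1$.

The increments of $\varphi_-$ and $\varphi_+$ lie in $\{0,1\}$. Because of $\tau_-<0<\tau_+$, the function $\varphi_-$ takes the value $0$ and $\varphi_+$ takes the value $r+1$. Together with $\varphi_+\le\varphi_-+1$ this gives $D'\ge r$. Now Lemma \ref{lem4} applies to both functions with the same $j$. It yields $\varphi_-(j)=0$ and $\varphi_+(j+r-1)=r+1$. But
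\[
\varphi_+(j+r-1)\le\varphi_-(j+r-1)+1\le\varphi_-(j)+r=r,
\]
a contradiction.

{\bf Case 2.} $f$ and $g$ are arbitrary with $|f-g|\le1$.

Since $\kappa(f\wedge g)+\kappa(f\vee g)=\kappa(f)+\kappa(g)$, one of the functions $f\wedge g$ and $f\vee g$ is cheap. By Case 1, its balance has the same sign as $\tau(f)$ and the same sign as $\tau(g)$.
\end{proof}

Let $H=H_r(n_1,\dots,n_d)$ and $V=[n_1]\times\dots\times[n_d]$. For $x\in V$, the point mass $\delta_x$ is a product measure on $V$.

\begin{theorem}\label{thm4}
Let $S\subseteq V$ separate $x$ and $y$ in $H$. Let $\mu^t$, $0\le t\le1$, be a continuous path of product probability measures on $V$ with $\mu^0=\delta_x$ and $\mu^1=\delta_y$. Then $\mu^t(S)\ge c$ for some $t$.
\end{theorem}
\begin{proof}
Let $A$ be the component of $H-S$ that contains $x$. For $z\in V$, let $f(z)$ be the minimum of $r+1$ and the Hamming distance from $z$ to $A$. Then $f$ is $1$-Lipschitz, $f(x)=0$, $f(y)=r+1$ and $\{1\le f\le r\}\subseteq S$. Let $f_a$, $a\in[n_d]$, be the sections of $f$ in direction $d$. They are $1$-Lipschitz and differ pairwise by at most $1$. At time $t$, we evaluate their costs and balances with respect to the product of the first $d-1$ factors of $\mu^t$. These quantities are continuous in $t$.

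Assume that $\mu^t(S)<c$ for all $t$. The cost of $f$ is an average of the costs of its sections. Hence at each time $t$ some section is cheap. By Lemma \ref{lem5}, the balances of all cheap sections have a common sign $\sigma(t)\in\{-1,1\}$. A section that is cheap at time $t$ stays cheap and keeps the sign of its balance in a neighborhood of $t$. Thus $\sigma$ is locally constant and therefore constant.

However, at time $0$ the section $f_{x_d}$ has cost $0$ and balance $-1$, and at time $1$ the section $f_{y_d}$ has cost $0$ and balance $1$. This is a contradiction.
\end{proof}

It remains to orient the edges of a tree decomposition, as in the standard argument for havens, cf.\ \cite{ST}.

\begin{lem}\label{lem6}
We have $\tw(H)+1\ge c\,|V|$.
\end{lem}
\begin{proof}
Let $\mu$ be the uniform measure on $V$. Assume that $H$ has a tree decomposition with $\mu(S_t)<c$ for all nodes $t$.

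Fix $t$. The measure of $S_t$ is an affine function of the factor $\mu_1$. So we can move $\mu_1$ along a segment to a suitable point mass without increasing the measure of $S_t$. We do the same with $\mu_2,\dots,\mu_d$. This gives a path $\Gamma_t$ of product measures from $\mu$ to some point mass $\delta_{x(t)}$, along which $S_t$ always has measure less than $c$. In particular, $x(t)\notin S_t$.

The nodes whose bags contain $x(t)$ form a subtree that avoids $t$. Let $t$ select the first edge on the way to this subtree. A tree has fewer edges than nodes, so some edge $\{t,t'\}$ is selected by both of its ends. Then $x(t)$ occurs only in bags on the side of $t'$, and $x(t')$ occurs only in bags on the side of $t$. Consequently, $S=S_t\cap S_{t'}$ separates $x(t)$ and $x(t')$, cf.\ \cite[Lemma 12.3.1]{Die}. The paths $\Gamma_t$ and $\Gamma_{t'}$ combine to a path from $\delta_{x(t)}$ to $\delta_{x(t')}$ along which $S$ always has measure less than $c$. This contradicts Theorem \ref{thm4}.
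\end{proof}

\section{Proof of the upper bounds in Theorem \ref{thm1}}\label{sec6}
For $i\in[d-1]$ we fix an integer threshold $a_i\in[0,n_i]$. For $x\in V$ let
\[
s(x)=|\{i\in[d-1]:x_i\le a_i\}|\quad\text{and}\quad F(x)=n_d\,s(x)+x_d.
\]
We number the vertices in the order of nondecreasing $F$, where ties are broken arbitrarily. In other words, we use the lexicographic ordering of the pairs $(s(x),x_d)$. Let $Q$ be the maximum, over all $j$, of the number of tuples $(x_1,\dots,x_{d-1})$ with $s(x)\in[j,j+r-1]$.

\begin{lem}\label{lem7}
This numbering has bandwidth at most $(n_d+1)Q-1$.
\end{lem}
\begin{proof}
A change of one coordinate changes $F$ by at most $n_d$. Let $x$ and $y$ be adjacent, where $x$ comes first. Then every vertex $z$ from $x$ to $y$, both included, satisfies
\[
F(x)\le F(z)\le F(x)+rn_d.
\]
This range contains $r+1$ integers of one residue class modulo $n_d$ and $r$ integers of every other class. For fixed $z_d$, the number $s(z)$ is thus confined to $r$ consecutive values, except for one value of $z_d$, for which it is confined to $r+1$ consecutive values. Hence there are at most $(n_d-1)Q+2Q$ such vertices $z$.
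\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of \eqref{twB} and Lemma \ref{lem6}, only the last inequality of each part is left. Let $p=p_m$ and recall that $0<p<1$ and $M(p)=c$.

a) We take $a_i=\lfloor(n_i+1)p\rfloor$. Then $a_i\le(n_i+1)p$ and $n_i-a_i\le(n_i+1)q$. So the number of tuples $(x_1,\dots,x_{d-1})$ with $s(x)=k$ is at most $b_{d-1}(k)\prod_{i<d}(n_i+1)$. It follows that $Q\le c\prod_{i<d}(n_i+1)$, and Lemma \ref{lem7} gives the assertion.

b) Let $a=\lfloor np\rfloor$. By Lemma \ref{lem2},
\[
aM\left(\frac an\right)+(n-a-1)M\left(\frac{a+1}n\right)\le npM(p)+nqM(p)=nc.
\]
The two coefficients on the left are nonnegative and have sum $n-1$. Hence $M(a'/n)\le\frac n{n-1}c$ for some $a'\in\{a,a+1\}$. We take all thresholds equal to $a'$. Then $Q=M(a'/n)\,n^{d-1}\le\frac{c\,n^d}{n-1}$, and Lemma \ref{lem7} gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec7}
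\begin{proof}[Proof of Theorem \ref{thm2} a)]
For $x$ in the unit cube let $F(x)=x_d+|\{i\in[d-1]:x_i\le p_m\}|$, and let $\Phi$ be the distribution function of $F$. Since $\Phi$ is continuous, $\Phi\circ F$ is measure preserving. Let $t\in\R$. For almost every value of $x_d$, the condition $t\le F(x)\le t+r$ confines the second summand to $r$ consecutive values. Thus $\Phi(t+r)-\Phi(t)\le M(p_m)=c$. A change of $r$ coordinates changes $F$ by at most $r$. So $\Phi\circ F$ has $r$-bandwidth at most $c$.

Conversely, let $\eta$ be measure preserving with $r$-bandwidth $\beta$, and let $\varepsilon>0$. Choose independent uniformly distributed points $\xi_{i,a}$ of the unit interval, where $i\in[d]$ and $a\in[n]$. For $x\in[n]^d$ put $g(x)=\eta(\xi_{1,x_1},\dots,\xi_{d,x_d})$. Each $g(x)$ is uniformly distributed, and $g(x)$ and $g(y)$ are independent if $x$ and $y$ differ in all coordinates. Hence, for $0\le t\le1$, the proportion of vertices with $g(x)\le t$ has mean $t$ and variance at most $d/n$.

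By Chebyshev's inequality, for large $n$ there is an outcome in which this proportion differs from $t$ by at most $\varepsilon$ for all multiples $t$ of $\varepsilon$ in the unit interval. Then each closed interval of length $\beta$ contains the values $g(x)$ of at most $(\beta+4\varepsilon)n^d$ vertices. Numbering the vertices in the order of nondecreasing $g$, we get $B(H_{n,d,r})+1\le(\beta+4\varepsilon)n^d$. Theorem \ref{thm1} yields $c\le\beta+4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} b)]
We take $[n]$ as the ground set. Consider a tree decomposition of $J_{n,d,r}$ with bags of size at most $w$. Replace each bag by the set of all $x\in[n]^d$ that have two equal entries or whose set of entries belongs to the bag. If two adjacent vertices of $H_{n,d,r}$ both have distinct entries, their sets of entries are equal or adjacent in $J_{n,d,r}$. Thus we obtain a tree decomposition of $H_{n,d,r}$, and Theorem \ref{thm1} gives
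\[
c\,n^d\le d!\,w+\binom d2n^{d-1}.
\]
This proves the lower bound.

For the upper bound, we assign to $X=\{x_1<\dots<x_d\}$ the interval $I(X)=[x_m,x_{m+r}]$. Let $Y=\{y_1<\dots<y_d\}$ and suppose that $x_{m+r}<y_m$. Then $X$ has at least $m+r$ elements below $y_m$, whereas $Y$ has $m-1$, so $|X\setminus Y|>r$. Hence adjacent vertices have intersecting intervals, and the sets $S_t=\{X:t\in I(X)\}$, $t\in[n]$, form a tree decomposition along a path.

If $X\in S_t$ then $t\in X$ or $|X\cap[t]|\in[m,m+r-1]$. By \eqref{defc} with $p=t/n$, at most $c\,n^d$ tuples in $[n]^d$ have between $m$ and $m+r-1$ entries in $[t]$. Consequently,
\[
|S_t|\le\frac{c\,n^d}{d!}+\binom{n-1}{d-1}=c\binom nd+O(n^{d-1}).\qedhere
\]
\end{proof}

\section{Open problems}
Theorem \ref{thm1} does not give the exact bandwidth for finite $n$. For fixed $d$ it leaves an error of order at most $n^{d-1}$, and for $d=2$ a term of this order does occur.
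\begin{prob}
For fixed $d\ge3$, determine $B(K_n^d)-c_dn^d$ and $\tw(K_n^d)-c_dn^d$ asymptotically. Are the bandwidth and the treewidth equal for large $n$?
\end{prob}

The ordering of Section \ref{sec6} distinguishes one coordinate, so it does not carry over to unordered sets. Theorem \ref{thm2} b) gives the asymptotic lower bound $c_d\binom nd$ for the bandwidth of $J(n,d)$, which is the right value for $d=2$ by \cite{JMSW}.
\begin{prob}
For fixed $d\ge3$, determine the bandwidth of $J(n,d)$ asymptotically.
\end{prob}

\end{document}
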